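\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\oT}{\overline\Theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\gS}{\gamma_{\mathrm{SQG}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Removable singularities for critical equations]{On the $1/2$-caloric capacity and the removable singularities of the critical Burgers and SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

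\begin{abstract}
We study Painlev\'e's problem for nonlinear equations with critical dissipation. For every scalar conservation law, the removable sets for bounded solutions are exactly those of null $1/2$-caloric capacity, and the associated nonlinear capacity is semi-additive. Both statements fail for the critical surface quasi-geostrophic equation, which has non-removable sets of zero area. For this equation we find the sharp Hausdorff gauge for removability, namely $r^2\log(1/r)$.
\end{abstract}
\maketitle

\section{Introduction}

After the work of Mateu, Prat \& Tolsa on Lipschitz caloric functions \cite{MPrTo}, Mateu \& Prat \cite{MPr} considered bounded solutions of $\Theta f=0$ in $\R^{n+1}$, where $\Theta:=\partial_t+\Lambda$ and $\Lambda:=(-\Delta_x)^{1/2}$. The fundamental solution of $\Theta$ is
\[
P(x,t):=\frac{c_n\,t}{(|x|^2+t^2)^{(n+1)/2}}\,\chi_{\{t>0\}} .
\]
They proved that a compact set $E$ is removable precisely when its $1/2$-caloric capacity
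\[
\gamma(E):=\sup\big\{|\langle T,1\rangle| : \supp T\subset E,\ \|P*T\|_\infty\le1\big\}
\]
vanishes, and that $\gamma(E)\lesssim\HH^n_\infty(E)$. Hern\'andez, Mateu \& Prat \cite{HMPr} obtained the semi-additivity of a symmetric variant of $\gamma$. More recently, Mart\'in-Ag\"uera \& Prat \cite{MAPr} showed that $\gamma$ can be computed with positive measures and is countably subadditive. They use equilibrium potentials, which had also been constructed by Nishio \cite{N}.

All these results are linear. Much of the interest of $\Theta$, however, comes from the equations
\begin{equation}\label{eq}
\partial_t\theta+\dv N(\theta)+\Lambda\theta=0,
\end{equation}
in which the nonlinearity has the same order as $\Theta$ and $L^\infty$ is invariant under the natural scaling. We deal with the two basic cases.
\begin{itemize}
\item[(CL)] \emph{Conservation laws}: $N(\theta)=F(\theta)$, with $F:\R\to\R^n$ smooth and $F(0)=0$. This includes the critical Burgers equation \cite{KNS}.
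\item[(SQG)] \emph{The surface quasi-geostrophic equation} \cite{CMT}: $n=2$ and $N(\theta)=\theta u$, with $u=\nabla^\perp\Lambda^{-1}\theta$.
\end{itemize}
By the theorems of Kiselev, Nazarov \& Volberg \cite{KNV} and Caffarelli \& Vasseur \cite{CV}, smooth solutions of (SQG) stay smooth, as in the linear case. We ask whether the removable sets of \eqref{eq} are also those of the linear equation.

By a \emph{solution off $E$} we mean a bounded weak solution in $\R^{n+1}\setminus E$, with bounded $L^2(\R^n)$ norm, which satisfies the local energy inequality there (Definition \ref{def}). The inequality is automatic for classical solutions. The set $E$ is \emph{removable} if every solution off $E$ is a solution in all of $\R^{n+1}$. Each solution off $E$ has a source $T_\theta:=\Theta\theta+\dv N(\theta)$, which is supported on $E$. The nonlinear version of $\gamma(E)$ is
\[
\sup|\langle T_\theta,1\rangle|,
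\]
taken over the solutions off $E$ with $|\theta|\le1$ that vanish before the first time of $E$. We denote it by $\gamma_F(E)$ in case (CL) and by $\gS(E)$ in case (SQG).

\begin{thmA}
A compact set $E\subset\R^{n+1}$ is removable for \textup{(CL)} if and only if $\gamma(E)=0$. Moreover,
\[
\gamma_F(E)\approx\gamma(E),
\]
with constants depending only on $F$. In particular, $\gamma_F$ is countably semi-additive.
\end{thmA}

Sets of null capacity are also removable for the solutions of (SQG) whose velocity $u$ is bounded (Theorem \ref{thm3}). In general $u$ is only in BMO. This is enough for the regularity theory of \cite{CV}, but our main result shows that it changes the removable sets.

\begin{thmB}
Let $h$ be a gauge function. All compact sets $E\subset\R^3$ with $\HH^h(E)=0$ are removable for \textup{(SQG)} if and only if
\begin{equation}\label{gauge}
\liminf_{r\to0}\frac{h(r)}{r^2\log(1/r)}>0 .
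\end{equation}
If \eqref{gauge} fails, there are a compact set $E\subset(0,1)^3$ with $\HH^h(E)=0$ and a solution $0\le\theta\le1$ off $E$, vanishing before the first time of $E$, whose source is a positive measure of mass at least $1/2$.
\end{thmB}

For $h(r)=r^2$ we obtain a set with $\HH^2(E)=\gamma(E)=0$. It is removable for the $1/2$-heat equation and for every conservation law, but not for (SQG). It also follows that $\gS$ is not semi-additive (Corollary \ref{cor}).

Section \ref{s2} contains the definitions. In Section \ref{s3} we remove sets of null capacity by means of a Caccioppoli inequality. The use of capacitary cut-offs for nonlinear equations goes back to Serrin \cite{Se}, and ours come from \cite{MAPr}. In Section \ref{s4} we construct solutions with sources and complete the proof of Theorem A. Section \ref{s5} gives the sufficiency of \eqref{gauge}, by the covering argument of Harvey \& Polking \cite{HPo}. Its necessity is proved in Section \ref{s6}, and Section \ref{s7} treats semi-additivity.

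Let us describe the mechanism behind Theorem B. Suppose that $\theta$ is held equal to $1$ on thin parallel walls which occupy a fraction $1/K$ of a strip. A flow along the strip with speed much larger than $K$ carries nearly all the fluid through the walls, in a time comparable to their thickness. The walls then act as a solid obstacle. Such a flow is available next to a sharp front, where the tangential velocity of (SQG) is known to diverge logarithmically (see \cite{CFR}). We therefore switch on the walls one strip after another. The strips already heated drive the flow through the next one, and the front advances. That sparse obstacles may act as a solid one is familiar from homogenization \cite{CiMu}. Here the obstacles have arbitrarily small capacity, and the effect is due to the nonlinearity.

We do not obtain a capacitary description of all the removable sets of (SQG). Our construction also uses the sign of the Riesz kernel on a half-plane, so it does not cover velocity laws with even kernels.

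\smallskip
\emph{Conventions.} The operators $\nabla$, $\dv$, $\Delta$ and $\Lambda$ act on the spatial variable, and $\nabla^\perp:=(-\partial_2,\partial_1)$. We write $f(t):=f(\cdot,t)$, and $\iint$ stands for an integral in space and time. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. A gauge function is a continuous nondecreasing $h:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The measure $\HH^h$ and the content $\HH^h_\infty$ refer to the Euclidean distance, and they have the same null sets.

\section{Basic definitions and notation}\label{s2}

Put $\oT:=-\partial_t+\Lambda$. Its fundamental solution is $P^*(x,t):=P(x,-t)$. For functions on $\R^n$ we set
\[
\Gamma(f,g)(x):=\frac{c_n}2\int\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+1}}\,dy,
\]
and $\Gamma(f):=\Gamma(f,f)$, $\EE(f):=\int\Gamma(f)\,dx$. For vector fields we add over the components. Thus $\EE(f)=\|\Lambda^{1/2}f\|_2^2$ for $f\in L^2$, and for smooth bounded functions
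\begin{equation}\label{leib}
\Lambda(fg)=f\Lambda g+g\Lambda f-2\Gamma(f,g).
\end{equation}
By Plancherel's theorem, for $g\in L^2$ and $f\in H^1$,
\begin{equation}\label{dual}
\Big|\int g\cdot\nabla f\Big|\le\EE(g)^{1/2}\EE(f)^{1/2}.
\end{equation}
Writing $w(x)f(x)-w(y)f(y)=w(x)(f(x)-f(y))+f(y)(w(x)-w(y))$ gives
\begin{equation}\label{prod}
\begin{aligned}
\Gamma(wf)&\le2w^2\Gamma(f)+2\|f\|_\infty^2\Gamma(w),\\
w^2\Gamma(f)&\le2\Gamma(wf)+2\|f\|_\infty^2\Gamma(w).
\end{aligned}
\end{equation}
Splitting at $|y|=r$ the formula for $\Lambda$ in terms of second differences, we also get
\begin{equation}\label{L1}
\|\Lambda f\|_1\lesssim r\|\nabla^2f\|_1+r^{-1}\|f\|_1,\qquad r>0.
\end{equation}

In case (SQG) the first component of the velocity is $u_1=R\theta$, where
\begin{equation}\label{riesz}
Rf(x):=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{x_2-y_2}{|x-y|^3}f(y)\,dy.
\end{equation}
The classical estimates for Riesz transforms give
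\begin{equation}\label{bmo}
\|u(t)\|_2=\|\theta(t)\|_2,\qquad\|u(t)\|_{\mathrm{BMO}}\lesssim\|\theta(t)\|_\infty.
\end{equation}

The energy flux is $G(\theta):=\int_0^\theta\xi F'(\xi)\,d\xi$ in case (CL), and $G(\theta):=\frac12\theta^2u$ in case (SQG).

\begin{defn}\label{def}
For $\theta\in L^\infty(\R;L^2\cap L^\infty(\R^n))$ define the distributions
\begin{align*}
\langle T_\theta,\zeta\rangle&:=\iint\big(\theta\,\oT\zeta-N(\theta)\cdot\nabla\zeta\big),\\
\langle Z_\theta,\zeta\rangle&:=\iint\big(\tfrac12\theta^2\,\oT\zeta-G(\theta)\cdot\nabla\zeta\big).
\end{align*}
Given a compact set $E$, we call $\theta$ a \emph{solution off $E$} if $\supp T_\theta\subset E$ and
\begin{equation}\label{lei}
\langle Z_\theta,\zeta\rangle+\iint\Gamma(\theta)\,\zeta\le0\qquad\text{for }0\le\zeta\in C_c^\infty(\R^{n+1}\setminus E).
\end{equation}
A solution off the empty set is called \emph{entire}.
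\end{defn}

If \eqref{eq} holds classically outside $E$, then multiplying it by $\theta$ and using \eqref{leib} gives \eqref{lei} with equality.

\begin{rem}\label{remtest}
Both $\theta^2$ and $G(\theta)$ belong to $L^\infty(\R;L^1)$. By a spatial cut-off and dominated convergence, \eqref{lei} extends to all smooth $\zeta\ge0$ which are bounded together with their derivatives, vanish near $E$ and have compact support in time.
\end{rem}

\begin{rem}\label{remcrit}
Let $\theta$ be a solution off $E$. Suppose that there are smooth functions $0\le\psi_k\le1$, equal to $1$ near $E$ and tending to $0$ in $L^1_{\mathrm{loc}}$, such that
\[
\langle T_\theta,\zeta\psi_k\rangle\to0,\qquad\langle Z_\theta,\zeta\psi_k\rangle\to0\qquad\text{for all }\zeta\in C_c^\infty(\R^{n+1}).
\]
Then $\theta$ is entire. To see this, test with $\zeta(1-\psi_k)$ and apply Fatou's lemma along a subsequence.
\end{rem}

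We use the following facts from \cite[Theorems 1.1 and 2.1, Corollary 1.2, Lemma 3.1]{MAPr}. For each bounded open set $U$ there is a positive measure $\mu_U$ on $\overline U$, of mass at most $\gamma(\overline U)$, such that $P^**\mu_U\le1$, with equality a.e.\ in $U$. The capacity of the closed $r$-neighborhood of a compact set $E$ tends to $\gamma(E)$ as $r\to0$. Finally, $\gamma$ is countably subadditive.

\begin{lem}\label{cut}
Let $E$ be compact, $V\supset E$ open and $\ve>0$. There is $0\le\mu\in C_c^\infty(V)$, with mass $\gamma(E)\le\|\mu\|\le\gamma(E)+\ve$, such that $\psi:=P^**\mu$ takes values in $[0,1]$, equals $1$ near $E$ and vanishes for large $t$. With $\phi:=1-\psi$,
\[
\sup_t\|\psi(t)\|_1\le\|\mu\|,\qquad\iint\Gamma(\psi)\le\|\mu\|,\qquad\iint|\oT(\phi^2)|\le4\|\mu\|.
\]
\end{lem}

\begin{proof}
Let $\mu$ be a mollification of $\mu_U$, for a small neighborhood $U$ of $E$. If $T$ is admissible for $\gamma(E)$, then
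\[
|\langle T,1\rangle|=|\langle T,\psi\rangle|=|\langle P*T,\mu\rangle|\le\|\mu\|.
\]
Since $\psi(t)=\int_0^\infty e^{-r\Lambda}\mu(t+r)\,dr$, the first estimate holds, and each derivative of $\psi$ is bounded in $L^1\cap L^\infty(\R^n)$ uniformly in $t$. For the second estimate, multiply $\oT\psi=\mu$ by $\psi$, integrate over $t>t_0$ and let $t_0\to-\infty$. The third follows from $\oT(\phi^2)=-2\phi\mu-2\Gamma(\psi)$.
\end{proof}

\section{Sets of null capacity}\label{s3}

In this section $\theta$ is a solution off $E$, either of (CL), or of (SQG) with $u\in L^\infty(\R^3)$. Constants may depend on upper bounds for $\|\theta\|_\infty$ and $\|u\|_\infty$, and on $F$.

\begin{lem}\label{flux}
Let $0\le w\le1$, with $1-w\in H^k(\R^n)$ for every $k$. Then, at almost every time,
\[
\EE(wN(\theta))+\EE(wG(\theta))\lesssim\int w^2\Gamma(\theta)+\EE(w).
\]
\end{lem}

\begin{proof}
In case (CL) we have $\Gamma(N(\theta))+\Gamma(G(\theta))\lesssim\Gamma(\theta)$, and \eqref{prod} applies. In case (SQG) the same sum is $\lesssim\Gamma(\theta)+\Gamma(u)$. By \eqref{prod} it is then enough to prove
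\begin{equation}\label{wu}
\EE(wu)\lesssim\EE(w\theta)+\EE(w).
\end{equation}
Suppose first that $\theta\in H^k$ for all $k$. Let $W,\vartheta,U$ be the Poisson extensions of $w,\theta,u$ to $\R^3_+=\{(x,z):z>0\}$, and put $D:=(\nabla,\partial_z)$. Then
\[
\dv U=0,\qquad|\operatorname{curl}U|=|\partial_z\vartheta|,\qquad|\partial_zU|=|\nabla\vartheta|,\qquad\int_{\R^3_+}|DW|^2=\EE(w).
\]
For planar fields, $\|\nabla X\|_2^2=\|\dv X\|_2^2+\|\operatorname{curl}X\|_2^2$. Apply this to $X=WU$ at each height $z$. By Dirichlet's principle,
\[
\EE(wu)\le\int_{\R^3_+}|D(WU)|^2\lesssim\int_{\R^3_+}W^2|D\vartheta|^2+\EE(w)\lesssim\int_{\R^3_+}|D(W\vartheta)|^2+\EE(w).
\]
Now $|D(W\vartheta)|^2=D\vartheta\cdot D(W^2\vartheta)+\vartheta^2|DW|^2$. By Green's formula, the integral of the first term is
\[
\int w^2\theta\,\Lambda\theta=\EE(w\theta)-\frac{c_2}2\int\!\!\int\theta(x)\theta(y)\frac{(w(x)-w(y))^2}{|x-y|^3}\,dx\,dy.
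\]
This proves \eqref{wu} for smooth $\theta$. In general, apply it to the mollification $\eta_r*\theta$. Since $w$ is Lipschitz, $w(\eta_r*\theta)-\eta_r*(w\theta)$ is $O(r)$ in $L^2$ and $O(1)$ in $H^1$, so it tends to $0$ in $H^{1/2}$. Also $\EE(\eta_r*(w\theta))\le\EE(w\theta)$, and we conclude by Fatou's lemma.
\end{proof}

\begin{lem}\label{cacc}
Let $\mu$ and $\phi$ be as in Lemma \ref{cut}, let $t_0<t_1$, and put $e:=\operatorname{ess\,sup}_{t<t_0}\|\theta(t)\|_2^2$. Then
\[
\int_{t_0}^{t_1}\!\!\int\phi^2\Gamma(\theta)\lesssim e+\|\mu\|.
\]
\end{lem}

\begin{proof}
Take $\omega\in C_c^\infty(\R)$ equal to $1$ on $[t_0,t_1]$ and monotone on each side of this interval. By Remark \ref{remtest} we may use $\zeta=\omega(t)\phi^2$ in \eqref{lei}. Hence $X:=\iint\omega\phi^2\Gamma(\theta)$ is finite, and
\[
X\le\frac12\iint\omega'\phi^2\theta^2-\frac12\iint\omega\theta^2\,\oT(\phi^2)+2\iint\omega\,\phi G(\theta)\cdot\nabla\phi.
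\]
The first term is at most $e/2$ and the second is $\lesssim\|\mu\|$. By \eqref{dual} and Lemmas \ref{cut} and \ref{flux}, the third is $\lesssim(X+\|\mu\|)^{1/2}\|\mu\|^{1/2}$. Young's inequality finishes the proof.
\end{proof}

\begin{thm}\label{thm3}
Let $\gamma(E)=0$. Every solution of \textup{(CL)} off $E$ is entire, and so is every solution of \textup{(SQG)} off $E$ with bounded velocity.
\end{thm}

\begin{proof}
Choose $\mu_k$ and $\psi_k$ by Lemma \ref{cut}, with $\|\mu_k\|\to0$. Then $\psi_k\to0$ in $L^1(\R^n\times I)$ for every bounded interval $I$. Lemma \ref{cacc} and Fatou's lemma give $\int_I\EE(\theta)\,dt<\infty$. By Lemma \ref{flux} with $w=1$, the same holds for $N(\theta)$ and $G(\theta)$.

For a test function $\zeta$ we have
\[
\oT(\zeta\psi_k)=\zeta\mu_k+\psi_k\oT\zeta-2\Gamma(\zeta,\psi_k)\longrightarrow0\quad\text{in }L^1(\R^{n+1}),
\]
and, by \eqref{prod},
\[
\iint\Gamma(\zeta\psi_k)\le2\iint\psi_k^2\,\Gamma(\zeta)+2\|\zeta\|_\infty^2\|\mu_k\|\longrightarrow0.
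\]
In view of \eqref{dual}, Remark \ref{remcrit} applies.
\end{proof}

\section{The comparability for conservation laws}\label{s4}

\subsection{Solutions driven by kicks}
A \emph{kick in $V$} is a pair $(a,s)$, with $a\in C_c^\infty(\R^n)$, $0\le a\le1$ and $\supp a\times\{s\}\subset V$. Finitely many kicks at distinct times determine a \emph{kicked solution} $\theta$ as follows. It vanishes before the first kick. At the kick $(a,s)$ it jumps to
\[
\theta(s):=\theta(s-)+a\,(1-\theta(s-)).
\]
At all other times it solves
\begin{equation}\label{visc}
\Theta\theta+\dv N(\theta)=\nu\Delta\theta,
\end{equation}
where $0<\nu\le1$ in case (CL), and $\nu=0$ in case (SQG).

For data in $L^1\cap\bigcap_kH^k$ with values in $[0,1]$, equation \eqref{visc} has a global smooth solution in the same class, and $\int\theta\,dx$ is conserved. In case (CL) this is the classical theory of semilinear heat equations. In case (SQG) global smoothness is the theorem of \cite{KNV,CV}; see \cite{DD} for Sobolev data in $\R^2$ and \cite{CC} for the maximum principle.

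Thus $\Theta\theta+\dv N(\theta)-\nu\Delta\theta=f$, where $f$ is the positive measure formed by the jumps. We denote its mass by $m(\theta)$. A kick increases $\frac12\|\theta\|_2^2$ by at most the integral of the jump, and between kicks $\frac{d}{dt}\frac12\|\theta\|_2^2+\EE(\theta)\le0$. Therefore
\begin{equation}\label{energy}
\|\theta(t)\|_2^2\le\|\theta(t)\|_1\le m(\theta),\qquad\iint\Gamma(\theta)\le m(\theta).
\end{equation}

\begin{lem}\label{kick}
Let $V$ be a bounded open set. The following hold for kicked solutions with kicks in $V$, with constants independent of the kicks and of $\nu$.
\begin{enumerate}
\item $m(\theta)\le C_V$.
\item If $0\le\zeta\in C_c^\infty(\R^{n+1})$, there is $C_\zeta$ such that
\[
t\longmapsto\int(1-\theta(t))\zeta(t)\,dx-C_\zeta t
\]
is nonincreasing.
\item Given $\delta>0$ and $\nu$, the kicks can be chosen so that $\iint_V(1-\theta)\le\delta$.
\end{enumerate}
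\end{lem}

\begin{proof}
In both cases $\|N(\theta)\|_2\lesssim\|\theta\|_2$ at each time. Let $\zeta_0\in C_c^\infty(\R^n)$, with $0\le\zeta_0\le1$, equal $1$ on the spatial projection of $V$. The function $y(t):=\int\theta(t)(1-\zeta_0)$ has no jumps. By conservation of mass,
\[
y'=\int\big(\theta\Lambda\zeta_0-N(\theta)\cdot\nabla\zeta_0-\nu\theta\Delta\zeta_0\big)\le C(1+\|\theta\|_2)\le C(1+y).
\]
Gronwall's inequality, applied up to the last kick, gives (1).

By (1) and \eqref{energy}, the derivative of $\int(1-\theta)\zeta\,dx$ is bounded between kicks. Kicks do not increase this integral, which gives (2).

For (3), take $\zeta\in C_c^\infty(V)$ with $0\le\zeta\le1$ and $\iint_V(1-\zeta)\le\delta/2$. At each time $s\in J^{-1}\mathbb Z$ with $\zeta(s)\not\equiv0$, apply a kick in $V$ with $a=1$ on $\supp\zeta(s)$. By (2), $\int(1-\theta)\zeta\,dx\le C_\zeta/J$ at all times. It remains to take $J$ large.
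\end{proof}

\begin{lem}\label{comp}
Let $V_1\supset V_2\supset\cdots$ be nonempty bounded open sets and $E:=\bigcap_j\overline{V_j}$. Let $\theta_j$ be kicked solutions with kicks in $V_j$ and viscosities $\nu_j\to0$. Then a subsequence converges a.e.\ to a solution $0\le\theta\le1$ off $E$, which vanishes before the first time of $E$. Its source is a positive measure of mass at least $\liminf_jm(\theta_j)$.
\end{lem}

\begin{proof}
The masses $m(\theta_j)$ are bounded. Let $\eta_r$ be a spatial mollifier. For fixed $r$, the equation shows that $\eta_r*\theta_j$ is bounded in $BV_{\mathrm{loc}}(\R^{n+1})$. By \eqref{energy}, $\iint|\theta_j-\eta_r*\theta_j|^2\le Cr$. Hence a subsequence converges a.e.\ to some $\theta$ with $0\le\theta\le1$ and $\theta\in L^\infty(\R;L^1)$.

This subsequence also converges weakly in $L^2(\R^n\times I)$ for bounded $I$, and in case (SQG) so do the velocities. Thus $N(\theta_j)\to N(\theta)$ and $G(\theta_j)\to G(\theta)$ as distributions. Since $\oT\zeta\in L^1$ for each test function $\zeta$, we get $T_{\theta_j}\to T_\theta$ and $Z_{\theta_j}\to Z_\theta$.

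The measures $f_j=T_{\theta_j}-\nu_j\Delta\theta_j$ are positive and supported in $\overline{V_j}$, which gives the assertions on $T_\theta$. Outside $\overline{V_j}$ we have $Z_{\theta_j}+\Gamma(\theta_j)\le\frac{\nu_j}2\Delta(\theta_j^2)$, and \eqref{lei} follows from Fatou's lemma. Finally, the first time of $\overline{V_j}$ tends to that of $E$.
\end{proof}

\subsection{Proof of Theorem A}
We first show that $\gamma_F(E)\lesssim\gamma(E)$. Let $\theta$ be admissible for $\gamma_F(E)$, and take $\mu$ and $\phi$ from Lemma \ref{cut}. Choose $t_0$ before the first time of $E$, and $t_1$ after the last time of $\supp\mu$. The function $1-\phi^2$ equals $1$ near $E$, vanishes for $t\ge t_1$ and belongs to $H^1$ of every strip. Since $\theta=0$ for $t<t_0$,
\[
\langle T_\theta,1\rangle=\int_{t_0}^{t_1}\!\!\int\big(-\theta\,\oT(\phi^2)+2\phi F(\theta)\cdot\nabla\phi\big).
\]
Lemma \ref{cacc} holds with $e=0$. Together with \eqref{dual} and Lemmas \ref{cut} and \ref{flux}, it gives $|\langle T_\theta,1\rangle|\lesssim\|\mu\|\le\gamma(E)+\ve$.

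For the reverse estimate, let $V_j$ be the open $1/j$-neighborhood of $E$, and take $\mu_j\in C_c^\infty(V_j)$ and $\psi_j$ from Lemma \ref{cut}. Choose $\nu_j\le1/j$ so small that $\nu_j|\iint\theta\Delta\psi_j|\le1/j$ for every kicked solution with kicks in $V_j$. By Lemma \ref{kick}(3) there is such a solution $\theta_j$, with viscosity $\nu_j$, for which $\iint(1-\theta_j)\mu_j\le1/j$. Test its equation with $\psi_j$, and use \eqref{dual} and \eqref{energy}:
\begin{align*}
\|\mu_j\|-\frac1j\le\iint\theta_j\,\oT\psi_j
&=\int\psi_j\,df_j+\iint F(\theta_j)\cdot\nabla\psi_j+\nu_j\iint\theta_j\Delta\psi_j\\
&\le m(\theta_j)+C\,m(\theta_j)^{1/2}\|\mu_j\|^{1/2}+\frac1j.
\end{align*}
Hence $\gamma(E)\le\|\mu_j\|\lesssim m(\theta_j)+1/j$, and Lemma \ref{comp} gives $\gamma(E)\lesssim\gamma_F(E)$.

In particular, $E$ is not removable if $\gamma(E)>0$. The converse is Theorem \ref{thm3}. The countable semi-additivity of $\gamma_F$ follows from the countable subadditivity of $\gamma$. \qed

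\section{A sufficient condition for the SQG equation}\label{s5}

From now on we only consider (SQG). The next result proves the sufficiency of \eqref{gauge}.

\begin{thm}\label{thm5}
Let $h_0$ be a gauge with $h_0(r)=r^2\log(e/r)$ for $0<r\le1$. Every compact set $E\subset\R^3$ with $\HH^{h_0}(E)=0$ is removable for \textup{(SQG)}.
\end{thm}

\begin{proof}
Let $\theta$ be a solution off $E$. By \eqref{bmo}, the mean of $|u(t)|$ over a square of side $\ell\le1$ is $\lesssim\log(e/\ell)$, uniformly in $t$.

Given a large $k$, cover a neighborhood of $E$ by finitely many dyadic cubes $Q_i$, with disjoint interiors and side lengths $\ell_i\le1/2$, so that $\sum_ih_0(\ell_i)\le1/k$. The construction in \cite[Lemma 3.1]{HPo} gives functions $0\le\varphi_i\in C_c^\infty(2Q_i)$, with derivatives of order $j$ bounded by $C_j\ell_i^{-j}$, such that $\psi_k:=\sum_i\varphi_i$ is at most $1$ and equals $1$ on $\bigcup_iQ_i$. Clearly $\psi_k\to0$ in $L^1$.

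Fix a test function $\zeta$. By \eqref{L1}, $\iint|\oT(\zeta\varphi_i)|\lesssim\ell_i^2$. Therefore, with constants depending on $\theta$ and $\zeta$,
\[
|\langle T_\theta,\zeta\psi_k\rangle|+|\langle Z_\theta,\zeta\psi_k\rangle|\lesssim\sum_i\Big(\ell_i^2+\frac1{\ell_i}\iint_{2Q_i}|u|\Big)\lesssim\sum_ih_0(\ell_i)\le\frac1k,
\]
and Remark \ref{remcrit} applies.
\end{proof}

\section{The construction of the non-removable set}\label{s6}

Let $h$ be a gauge for which \eqref{gauge} fails. In this section all kicks lie in $(0,1)^3$, and we write $v:=1-\theta$. By Lemma \ref{kick}(1), \eqref{energy} and \eqref{bmo},
\begin{equation}\label{unif}
\|\theta(t)\|_2+\|u(t)\|_2+\|u(t)\|_{\mathrm{BMO}}\le C,
\end{equation}
with $C$ absolute. We also need the a priori estimate of Caffarelli \& Vasseur \cite{CV}: given $s,A>0$, there are $\alpha\in(0,1)$ and $C$ such that every smooth solution of (SQG) in $\R^2\times[0,s]$ with $\|\theta(0)\|_2+\|\theta(0)\|_\infty\le A$ satisfies
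\begin{equation}\label{holder}
\|\theta(s)\|_{C^\alpha(\R^2)}\le C.
\end{equation}

The main step is to show that any obstacle can be imitated by one of arbitrarily small content.

\begin{lem}\label{main}
Let $V\subset(0,1)^3$ be open and $0<\ve<1/2$. There are $\delta>0$ and an open set $V'$, with $\overline{V'}\subset V$ and $\HH^h_\infty(\overline{V'})\le\ve$, such that every kicked solution with kicks in $V'$ satisfies
\[
\iint_{V'}v\le\delta\quad\Longrightarrow\quad\iint_Vv\le10\ve.
\]
\end{lem}

Its proof occupies Subsections \ref{ss1} to \ref{ss3}.

\subsection{The set $V'$}\label{ss1}
Fix $\zeta\in C_c^\infty(V)$ with $0\le\zeta\le1$ and $\iint_V(1-\zeta)\le\ve$. Fix a positive integer $J$ with $C_\zeta/J\le\ve$, where $C_\zeta$ is given by Lemma \ref{kick}(2). Put $\kappa:=c_*\ve^2$, where the absolute constant $c_*>0$ will be chosen in Lemma \ref{front}. The remaining parameters depend on a small $\tau>0$:
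\[
M:=\lfloor\tau^{-1/10}\rfloor,\quad\rho:=M^{-3},\quad K:=\kappa\log M,\quad\sigma:=M^3\tau\le M^{-7},\quad\delta:=\tau\rho^4.
\]
We take $\tau$ as small as needed in terms of $V,\ve,\zeta,J$ and $h$, but independently of the solution. In particular $K\ge1$, $K\tau\le\rho$ and $J\sigma\le\ve$.

Divide $(0,1)^2$ into open squares of side $1/M$, called \emph{blocks}. Divide each block into $M^2\times M^2$ open squares of side $\rho$, called \emph{cells}. The cells contained in $\{j\rho<x_2<(j+1)\rho\}$ form \emph{row $j$}, where $0\le j<M^3$. A cell is a \emph{seed} if it lies in one of the $M$ lowest rows of its block. For a cell $S$ define
\[
S^*:=\begin{cases}S&\text{if $S$ is a seed},\\ S\cap\{x: x_1\in(0,\tau)+K\tau\mathbb Z\}&\text{otherwise}.\end{cases}
\]
In the second case $S^*$ consists of walls of thickness $\tau$, repeated with period $K\tau$.

A sweep of duration $\sigma$ starts at each time $s_i:=i/J$, $0\le i<J$. In this sweep, row $j$ is active during
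\[
I_{i,j}:=(s_i+j\tau,\ s_i+(j+1)\tau).
\]
A block is \emph{selected} in sweep $i$ if it meets $\supp\zeta(s_i+\sigma)$. We let $V'$ be the union of the sets $S^*\times I_{i,j}$, over all $i$, all $j$ and all cells $S$ of row $j$ which lie in a block selected in sweep $i$.

Since $\supp\zeta$ is compact in $V$, we have $\overline{V'}\subset V$. The closure of $S^*\times I_{i,j}$ is covered by $C\rho^2/\tau^2$ sets of diameter at most $\tau$ if $S$ is a seed, and by $C\rho^2/(K\tau^2)$ such sets otherwise. The seeds are a proportion $1/M$ of the cells. Thus
\[
\HH^h_\infty(\overline{V'})\le CJ\Big(\frac1M+\frac1K\Big)\frac{h(\tau)}{\tau^2}\le\frac{CJ}\kappa\,\frac{h(\tau)}{\tau^2\log(1/\tau)}.
\]
As \eqref{gauge} fails, there are arbitrarily small $\tau$ for which this is at most $\ve$. We choose $\tau$ among them.

\subsection{Estimates during one sweep}\label{ss2}
Let $\theta$ have its kicks in $V'$, and assume $\iint_{V'}v\le\delta$. Fix $i$, and write $s:=s_i$ and $I_j:=I_{i,j}$. There are no kicks in $[s-\frac1{2J},s]$. By \eqref{unif} and \eqref{holder}, there are $\alpha$ and $C_J$, depending only on $J$, such that
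\begin{equation}\label{start}
\|\theta(s)\|_{C^\alpha}+\|u(s)\|_\infty\le C_J.
\end{equation}
For the velocity we have used that Riesz transforms map $C^\alpha\cap L^2$ into $L^\infty$.

For $s\le t\le s+\sigma$, let $b_t\ge0$ be the sum of the jumps of $\theta$ at the times in $(s,t]$. It is nondecreasing in $t$. The equation and \eqref{unif} give, for $\varphi\in H^1(\R^2)$,
\begin{equation}\label{weak}
\Big|\int\big(\theta(t)-\theta(s)-b_t\big)\varphi\Big|=\Big|\int_s^t\!\!\int\theta\,(u\cdot\nabla\varphi-\Lambda\varphi)\Big|\le C\sigma\|\nabla\varphi\|_2.
\end{equation}

Fix $\chi\in C_c^\infty((0,1)^2)$, depending only on $\ve$, with $0\le\chi\le1$ and $\int\chi\ge1-\ve$. For a square $S$ of side $\rho$, let $\chi_S$ be the translated and dilated copy of $\chi$ supported in $S$, and put
\[
\langle f\rangle_S:=\frac{\int f\chi_S}{\int\chi_S}.
\]
Note that $\int\chi_S\ge\rho^2/2$, $\|\nabla\chi_S\|_2=\|\nabla\chi\|_2$ and $\sigma\rho^{-2}\le1/M$. We apply \eqref{weak} to $\varphi=\chi_S$ and to $\varphi=R\chi_S$. For small $\tau$ we obtain
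\begin{align}
\big|\langle v(t)\rangle_S-\langle v(s)\rangle_S+\langle b_t\rangle_S\big|&\le\ve/2,\label{avv}\\
\big|\langle u_1(t)\rangle_S-\langle u_1(s)\rangle_S-\langle Rb_t\rangle_S\big|&\le1.\label{avu}
\end{align}
Since $b_t$ is nondecreasing, \eqref{avv} implies
\begin{equation}\label{mono}
\langle v(s+\sigma)\rangle_S\le\langle v(t)\rangle_S+\ve,\qquad s\le t\le s+\sigma.
\end{equation}

Let $S^+:=S+(0,\rho)$ be the square directly above $S$. The next lemma says that the walls heat a whole cell when the flow across them is fast.

\begin{lem}\label{wall}
Let $S$ be a cell of row $j$ in a selected block. If $\langle u_1(t)\rangle_{S^+}\ge L>0$ for all $t\in I_j$, then
\[
\frac1\tau\int_{I_j}\langle v(t)\rangle_S\,dt\le C_1\frac KL,
\]
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
Fix $0\le\beta\in C_c^\infty(0,1)$ with integral $1$. Let $g$ be the smooth $1$-periodic function with minimum $0$ such that $g'(y)=-1+K\beta(Ky)$ on $[0,1]$. Then $0\le g\le1$. Put
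\[
\Phi(x):=\chi_S(x)\,g\Big(\frac{x_1}{K\tau}\Big).
\]
For small $\tau$ we have $|\nabla^2\Phi|\le C\tau^{-2}$, with $C$ absolute. So \eqref{L1} gives $\|\Lambda\Phi\|_1\le C\rho^2/\tau$. Moreover,
\begin{equation}\label{drift}
u\cdot\nabla\Phi\le-\frac{u_1\chi_S}{K\tau}+\frac C\tau\,|u|\,\mathbf 1_{S^*}+|u|\,|\nabla\chi_S|.
\end{equation}

The integral $\int v\Phi\,dx$ takes values in $[0,\rho^2]$, and kicks do not increase it. Since $\dv u=0$, its derivative between kicks is $\int v\,(u\cdot\nabla\Phi-\Lambda\Phi)$. Integrating over $I_j$ and using \eqref{drift}, we get
\[
\frac1{K\tau}\int_{I_j}\!\int vu_1\chi_S\le\rho^2+\tau\|\Lambda\Phi\|_1+\frac C\tau\int_{I_j}\!\int_{S^*}v|u|+\int_{I_j}\!\int|u||\nabla\chi_S|.
\]
Recall that $S^*\times I_j\subset V'$ and $v^2\le v$. By the Cauchy--Schwarz inequality and \eqref{unif}, the third term on the right is at most $C\tau^{-1}\delta^{1/2}\tau^{1/2}=C\rho^2$. The fourth is at most $C\tau\|\nabla\chi\|_2\le\rho^2$. Hence
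\[
\frac1\tau\int_{I_j}\!\int vu_1\chi_S\le CK\rho^2.
\]
On the other hand, the BMO bound in \eqref{unif} gives $\int_S|u_1-\langle u_1\rangle_{S^+}|\le C\rho^2$. As $0\le v\le1$, at each time in $I_j$ we have
\[
\int vu_1\chi_S\ge\tfrac12L\rho^2\langle v\rangle_S-C\rho^2.
\]
The last two inequalities prove the lemma, because $K\ge1$.
\end{proof}

\subsection{The propagation of the front}\label{ss3}
We now show that the rows already swept produce the speed required in Lemma \ref{wall}.

\begin{lem}\label{front}
For a suitable absolute constant $c_*$, every cell $S$ of a selected block satisfies $\langle v(s+\sigma)\rangle_S\le6\ve$.
\end{lem}

\begin{proof}
Let $B$ be a selected block. By \eqref{start}, the oscillation of $v(s)$ on $B$ is at most $\ve$ when $\tau$ is small. If $v(s)\le4\ve$ at some point of $B$, the result follows from \eqref{mono} with $t=s$. So assume that $v(s)>4\ve$ on $B$. We prove the following by induction on $j$:
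\begin{equation}\label{ind}
\text{each cell $S\subset B$ of row $j$ has a time $t_S\in I_j$ with }\langle v(t_S)\rangle_S\le\ve.
\end{equation}
By \eqref{mono}, this is enough. Notice that if $S$ satisfies \eqref{ind}, then \eqref{avv} gives $\langle b_{t_S}\rangle_S\ge2\ve$, and so
\begin{equation}\label{gain}
\int_Sb_t\ge\ve\rho^2\qquad\text{for }t_S\le t\le s+\sigma.
\end{equation}

If $S$ is a seed, then $S\times I_j\subset V'$. The mean of $\langle v\rangle_S$ over $I_j$ is thus at most $2\delta/(\tau\rho^2)=2\rho^2\le\ve$, and \eqref{ind} holds.

Now let $S\subset B$ be a cell of row $j$ which is not a seed, and assume \eqref{ind} for the lower rows of $B$. Take $t\in I_j$ and $x\in S^+$. All the kicks of this sweep up to time $t$ lie in the rows $0,\dots,j$. Hence $b_t$ is supported below $x$, and the kernel in \eqref{riesz} is positive on its support.

For $1\le k\le M$, row $j-k$ meets $B$, because $S$ is not a seed. In that row choose $k$ consecutive cells of $B$, one of them in the column of $S$. For $y$ in any of these cells, $x_2-y_2\ge k\rho$ and $|x-y|\le4k\rho$. Each of them satisfies \eqref{gain} at time $t$. Discarding the rest of $b_t$, we find
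\[
Rb_t(x)\ge\frac1{2\pi}\sum_{k=1}^M\frac{k\rho}{(4k\rho)^3}\,k\,\ve\rho^2\ge\frac{\ve}{128\pi}\log M.
\]
Put $c_0:=1/(256\pi)$. By \eqref{avu} and \eqref{start}, for small $\tau$,
\[
\langle u_1(t)\rangle_{S^+}\ge2c_0\ve\log M-C_J-1\ge c_0\ve\log M,\qquad t\in I_j.
\]
By Lemma \ref{wall}, the mean of $\langle v\rangle_S$ over $I_j$ is at most
\[
\frac{C_1K}{c_0\ve\log M}=\frac{C_1c_*}{c_0}\,\ve.
\]
Choosing $c_*:=c_0/C_1$, we obtain \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
By Lemma \ref{front} and the choice of $\chi$, we have $\int_Sv(s_i+\sigma)\le7\ve\rho^2$ for each cell $S$ of a block selected in sweep $i$. These cells cover $\supp\zeta(s_i+\sigma)$ up to a null set. Hence $\int v\zeta\,dx\le7\ve$ at time $s_i+\sigma$. By Lemma \ref{kick}(2) and the choice of $J$, the same integral is at most $8\ve$ throughout $[s_i+\sigma,s_i+1/J]$. Therefore
\[
\iint_Vv\le\iint_V(1-\zeta)+\iint v\zeta\le\ve+8\ve+J\sigma\le10\ve.\qedhere
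\]
\end{proof}

\subsection{Proof of Theorem B}
By Theorem \ref{thm5}, only the construction of $E$ and $\theta$ remains. Put $V_0:=(0,1)^3$ and $\delta_0:=1/2$. Given $V_k$ and $\delta_k$, apply Lemma \ref{main} to $V=V_k$ with $\ve=\frac1{10}\min\{\delta_k,2^{-k}\}$. Call $V_{k+1}$ and $\delta_{k+1}$ the resulting set and number. Then
\[
E:=\bigcap_k\overline{V_k}
\]
is a compact subset of $(0,1)^3$, and $\HH^h(E)=0$.

By Lemma \ref{kick}(3) there is a kicked solution $\theta_k$, with kicks in $V_k$, such that $\iint_{V_k}(1-\theta_k)\le\delta_k$. Its kicks lie in $V_l$ for every $l\le k$. So Lemma \ref{main} gives, successively,
\[
\iint_{V_l}(1-\theta_k)\le\delta_l,\qquad l=k-1,\dots,0.
\]
For $l=0$ this reads $\iint_{(0,1)^3}\theta_k\ge1/2$. By \eqref{energy} it follows that $m(\theta_k)\ge1/2$; in particular no $V_k$ is empty. Lemma \ref{comp} now provides the required solution off $E$. Its source is not zero, so $E$ is not removable. \qed

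\section{The $\gS$ capacity of cubes. Failure of semi-additivity}\label{s7}

On a single cube, $\gS$ obeys the same upper bound as $\gamma$.

\begin{lem}\label{cube}
Every closed cube $Q\subset\R^3$, with sides parallel to the axes and side length $\ell(Q)$, satisfies $\gS(Q)\lesssim\ell(Q)^2$.
\end{lem}

\begin{proof}
The equation is invariant under translations and under $\theta\mapsto\theta(\cdot/\lambda)$. The latter multiplies $\langle T_\theta,1\rangle$ by $\lambda^2$. So it is enough to show that $\gS([0,1]^3)$ is finite.

Let $\theta$ be admissible and put $Y:=\operatorname{ess\,sup}_{t<2}\|\theta(t)\|_2$. Take $\zeta_0\in C_c^\infty(\R^2)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ near $[0,1]^2$. By Remark \ref{remtest} we may use $\omega(t)(1-\zeta_0(x))$ in \eqref{lei}. Letting $\omega$ tend to the indicator of $(-1,t)$, we get for a.e.\ $t\in(0,2)$
\[
\int\theta(t)^2(1-\zeta_0)\le\int_0^t\big(\|\Lambda\zeta_0\|_1+\|u(t')\|_2\|\nabla\zeta_0\|_2\big)\,dt'.
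\]
Thus $Y^2\lesssim1+Y$, and so $Y\lesssim1$. Testing $T_\theta$ with a fixed function in $C_c^\infty(\R^2\times(-1,2))$ which equals $1$ near the cube, we conclude that $|\langle T_\theta,1\rangle|\lesssim1+Y\lesssim1$.
\end{proof}

\begin{cor}\label{cor}
For each $\ve>0$ there are finitely many closed cubes $Q_i\subset\R^3$ with
\[
\gS\Big(\bigcup_iQ_i\Big)\ge\frac12\qquad\text{and}\qquad\sum_i\gS(Q_i)\le\ve.
\]
In particular, $\gS$ is not semi-additive.
\end{cor}

\begin{proof}
Let $E$ be given by Theorem B for $h(r)=r^2$, so that $\gS(E)\ge1/2$. Since $E$ is compact and $\HH^2(E)=0$, it can be covered by finitely many cubes with $\sum_i\ell(Q_i)^2$ as small as we wish. The result follows from Lemma \ref{cube} and the monotonicity of $\gS$.
\end{proof}

\end{document}
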